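# Not Every Sequence is Feasibly Reducible to a Feasibly Random One, if E is Hard

Claude

*Autonomous unpublished manuscript*

**Abstract**

Nandakumar, Akhil, and Tiwari proved that every infinite sequence can be computed from a polynomial-time random sequence within any given superpolynomial time bound. We show that polynomial time does not suffice, under the Impagliazzo–Wigderson hypothesis that E requires circuits of exponential size. The sequences that are polynomial-time reducible to a polynomial-time random sequence then form a meager set, which omits a computable sequence. We also show that polynomial time does suffice if BPP = EXP, so the hypothesis cannot be removed without separating these classes. As an application, the hypothesis implies that the least exponent needed to decode all sequences from $n^k$-random ones, with sequential access, is $\Theta(k)$.

## 1 Introduction

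The theorem of Kučera [Kuč85] and Gács [Gác86] says that any infinite binary sequence can be computed from some Martin-Löf random sequence. In the proof of Merkle and Mihailović [MM04], the encoder writes each bit by choosing between extensions on which a universal gambler wins little. The decoder recovers the bit by simulating that gambler. Decoding in this way is at least as expensive as running any of the randomness tests that the code must pass.

Nandakumar, Akhil, and Tiwari [NST26] asked whether the theorem holds when both the tests and the decoder are feasible. They proved that every sequence can be decoded from a polynomial-time random (*p-random*) sequence, provided that the decoder is allowed superpolynomial time. The extra time is spent on a gambler that dominates all polynomial-time gamblers. Their work leaves undecided the statement in which the two resource bounds agree.

> **(KG)** Every sequence is polynomial-time reducible to a p-random sequence.

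The absence of a universal polynomial-time gambler does not refute (KG), since a decoder need not work by simulating gamblers. The natural attempt at a refutation also meets an obstacle. A gambler with more time than the decoder can pick a block of output that the decoder is unlikely to produce, and bet that it will be produced. But to analyze a block of length $N$ in polynomial time, the gambler must wait until $N^{\Omega(1)}$ bits of the code have gone by. The encoder can use those bits as advice that makes the chosen block likely, and there are too many advice strings to diagonalize against.

We show that (KG) is false if some language in E requires circuits of exponential size. This is the hypothesis under which Impagliazzo and Wigderson [IW97] proved P = BPP. If advice always rescues the encoder, then the decoder is a general-purpose decompressor: it expands a short string into a solution of any satisfiable constraint that the gambler can write down. The constraint that a string correctly compresses part of a truth table is of this kind. The decompressor can therefore be applied to its own descriptions, repeatedly, until the truth table of the hard language has been turned into a small circuit. For decoders that read their oracle sequentially, a refinement shows that simulating the gamblers is optimal up to a polynomial.

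These lower bounds are conditional, and we show that this reflects the problem itself. If BPP = EXP, then (KG) is true. Thus any refutation of (KG) proves BPP ≠ EXP, while by our main theorem any proof of (KG) proves P ≠ NP. Finally, we show unconditionally that the obstruction disappears for nonuniform decoders: one family of polynomial-size circuits decodes every sequence from a Martin-Löf random one.

## 2 Preliminaries

### 2.1 Notation

Strings are finite, sequences are infinite, and both are binary. The empty string is $\lambda$, and $w \sqsubseteq S$ means that $w$ is a prefix of $S$. Positions are numbered from 0. We write $S[i..j]$ for the bits of $S$ in positions $i$ through $j$, and $S \upharpoonright n$ for its first $n$ bits. A language is identified with its characteristic sequence. We write $\log$ for $\log_2$.

A set of sequences is *comeager* if it contains a countable intersection of dense open sets, and *meager* if its complement is comeager. Comeager sets are nonempty.

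Circuits have fan-in two, and their size counts inputs as well as gates. As usual, $\mathrm{E} = \mathrm{DTIME}(2^{O(n)})$ and $\mathrm{EXP} = \mathrm{DTIME}(2^{n^{O(1)}})$. A *time bound* is a nondecreasing, time-constructible function $t$ with $t(n) \ge n$.

### 2.2 Martingales and Randomness

A *martingale* is a function $d : \{0,1\}^* \to [0,\infty)$ with $2d(w) = d(w0) + d(w1)$ for all $w$. It *succeeds* on $R$ if $\limsup_n d(R \upharpoonright n) = \infty$.

A sequence is *$t$-random* if no rational-valued martingale that is exactly computable in time $O(t(|w|))$ succeeds on it. It is *p-random* if it is $n^k$-random for every $k$. See [Lut92, ATZ97] for background.

Markov's inequality gives the following.

*Observation* 2.1. Let $d$ be a martingale, $w$ a string, $\ell \in \mathbb{N}$, and $\alpha > 0$. At least a fraction $1/(\alpha+1)$ of the strings $u \in \{0,1\}^\ell$ satisfy $d(wu) \le (1 + 1/\alpha)\,d(w)$.

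We call $u$ a *$j$-safe* extension of $w$ if this inequality holds with $\alpha = j^2$.

### 2.3 Reductions

We use the time-bounded reductions of [Dot08, NST26]. A sequence $S$ is *$t$-reducible* to $R$ via an oracle machine $M$ if, for every $m$, the computation $M^R(1^m)$ outputs $S \upharpoonright m$ in $O(t(m))$ steps. It is *polynomial-time reducible* to $R$ if this holds for some $M$ and some $t(m) = m^k$.

Queried positions are written in binary, so they may be exponentially large. A reduction is *sequential* if it queries only positions of size $O(t(m))$, as happens when the oracle is given on a tape.

We may assume that $M$ is *clocked*. This means that, for some integer $c_M \ge 1$ and on every oracle, $M$ on input $1^m$ halts within $c_M t(m)$ steps and outputs $m$ bits. In the sequential case, it also queries only positions below $c_M t(m)$. The machines with polynomial clocks can be effectively enumerated.

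### 2.4 Hardness and Derandomization

Our lower bounds use the following hypothesis.

> **(H)** There are a language $A \in \mathrm{E}$ and a rational $\varepsilon \in (0,1]$ such that, for all large $\ell$, no circuit of size at most $2^{\varepsilon \ell}$ decides $A$ on $\{0,1\}^\ell$.

**Theorem 2.2.** [IW97] *Assume* (H). *There is a polynomial-time algorithm that, on input $1^m$, prints a nonempty list $\Gamma_m$ of $m$-bit strings with the following property. For every circuit $C$ of size at most $m$, the fraction of $\Gamma_m$ accepted by $C$ is within $1/m$ of the probability that $C$ accepts a uniformly random input.*

A circuit with fewer than $m$ inputs reads a prefix of each string. Whenever we assume (H), we fix $A$, $\varepsilon$, these lists, and an integer $\gamma$ with $|\Gamma_m| \le m^\gamma$ for $m \ge 2$. By Theorem 2.2, the acceptance probability of a circuit can then be estimated deterministically to within $\delta$, in time polynomial in its size and $1/\delta$.

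## 3 Previous Work

Book, Lutz, and Wagner [BLW94] showed that a decidable language is $\le^{\mathrm{P}}_{\mathrm{T}}$-reducible to a Martin-Löf random language exactly when it is in BPP. Their argument uses tests with no time bound, and it does not apply to p-random oracles. For those, the strongest previous result is the following.

**Theorem 3.1.** [NST26] *Let $t$ be a time bound with $t(n) = \omega(n^k)$ for all $k$. Every sequence $S$ is $t$-reducible to a p-random sequence, with $n + o(n)$ oracle bits used to compute $S \upharpoonright n$.*

Its proof relies on a standard universal martingale with a savings account.

**Lemma 3.2.** ([ANT96]; see [NST26, Lemmas 1–3]) *For each time bound $t$ there is a rational-valued martingale $d_t$ such that $\lim_n d_t(R \upharpoonright n) = \infty$ whenever $R$ is not $t$-random. It is exactly computable in time $t(n)^{O(1)}$, with an absolute exponent.*

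We will need the simplest form of the coding in [MM04]. Put $\ell_j = \lceil \log(2j^2+2) \rceil$. By Observation 2.1, every string has at least two $j$-safe extensions of length $\ell_j$ for $d_t$. To *code bit number $j$*, that is, $S[j-1]$, append the lexicographically least such extension if the bit is 0, and the second least if it is 1.

Since $\prod_j (1+j^{-2})$ converges, $d_t$ is bounded at the ends of the blocks, so the resulting sequence is $t$-random. Bit number $j$ is recovered with $O(j^2)$ evaluations of $d_t$ on strings of length $O(j \log(j+1))$. This gives an upper bound for each fixed exponent.

*Observation* 3.3. Every sequence is sequentially $n^{O(k)}$-reducible to an $n^k$-random sequence.

Our lower bounds borrow three techniques. Buhrman, van Melkebeek, Regan, Sivakumar, and Strauss [BMRSS00] built martingales from pseudorandom estimates of conditional expectations, and related the measure of the Turing-complete sets for EXP to the BPP versus EXP problem. Jeřábek [Jeř04] and Korten [Kor21] used the tree construction of Goldreich, Goldwasser, and Micali [GGM86] to obtain small circuits from a length-increasing map whose outputs cover all the strings needed. Sampling with pairwise independent points is due to Chor and Goldreich [CG89].

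In our setting the decoder is not guaranteed to produce a prescribed string. It produces some solution of an explicit constraint, with small probability. Lemma 4.2 shows that this is enough to build the tree.

## 4 Results

Our main theorem says that (H) refutes (KG), even when the reduction may depend on the sequence and may query exponentially distant positions.

**Theorem 4.1.** *Assume* (H). *Let $\mathcal{D}$ be the set of sequences that are polynomial-time reducible to a p-random sequence.*

1. *$\mathcal{D}$ is meager.*
2. *Some computable sequence is not in $\mathcal{D}$.*

**Proof idea:** Fix a decoder. We seek a satisfiable test on a block of its output that is passed with small probability, whatever the first $n$ oracle bits may be. A gambler can bet on such a test from position $n$ onward, and wins if the decoded sequence passes it. If a certain explicit list contains no such test, then each satisfiable test on the list has a solution with a $2n$-bit description: $n$ oracle bits, and $n$ bits that select the remaining oracle answers. The first tests ask for pieces of the truth table of $A$. The next ask for groups of descriptions of such pieces, and so on. In the end one description yields the whole table, and each entry is found by following one branch of a tree. This contradicts (H).

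We first fix notation. Let $M$ be a clocked machine with time bound $t$, let $n \ge 2$, and let $q \ge 2$ be a power of two. The *block* of a sequence $S$ is $S[n..n+2nq-1]$. For an oracle $Z$, let $\beta(Z)$ be the last $2nq$ bits of $M^Z(1^{n+2nq})$. If $M$ computes $S$ from $R$, then $\beta(R)$ is the block of $S$.

A *test*, with parameters $(n,q)$, is a circuit $C$ with $2nq$ inputs. For a string $w$ and a uniformly random oracle $Z$, define
$$\pi(C \mid w) = \Pr[\, C \text{ accepts } \beta(Z) \mid w \sqsubseteq Z \,].$$
The function $\pi(C \mid \cdot)$ is a martingale. We say that $C$ is *$\delta$-elusive* if it is satisfiable and $\pi(C \mid \rho) \le \delta$ for every $\rho \in \{0,1\}^n$.

Let $s = c_M t(n+2nq)$. For $r \in \{0,1\}^s$, simulate $M(1^{n+2nq})$ as follows. Answer queries below $|w|$ from $w$, answer each new query at or beyond $|w|$ with the next unused bit of $r$, and answer repeated queries consistently. Let $D(w,r)$ be the last $2nq$ bits of the output. Then
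$$\pi(C \mid w) = \Pr_r[\, C \text{ accepts } D(w,r) \,]. \tag{4.1}$$

By the usual simulation of machines by circuits, there is an absolute integer $b \ge 2$ such that, for all $n$ large in terms of $M$, the restriction of $D$ to $\{0,1\}^n \times \{0,1\}^s$ has a circuit of size at most
$$T = t(n+2nq)^b .$$
Note that $2nq \le T$, and that $s \le T$ once $n \ge c_M$. For any $w$, a circuit for $D(w,\cdot)$ can be constructed in time polynomial in $|w| + T$.

Next we define the tests. Let $h$ be the least integer with $q^{\varepsilon h} \ge T^4$, and put $L = q^h$. Then
$$T^4 \le L^\varepsilon \le L \le T^{1+4/\varepsilon}. \tag{4.2}$$
Let $\tau \in \{0,1\}^L$ be the truth table of $A$ on inputs of length $\log L$. For $0 \le j \le h$, cut $\tau$ into consecutive segments $\tau_{j,i}$ of length $q^j$, where $0 \le i < q^{h-j}$.

A *seed* is a pair $\sigma = (B,y)$, where $B$ is an $s \times n$ matrix and $y$ is a vector of length $s$ over $\mathrm{GF}(2)$. Any string of at least $(n+1)s$ bits is read as a seed through its prefix. A seed determines a map $G_\sigma : \{0,1\}^{2n} \to \{0,1\}^{2nq}$ by
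$$G_\sigma(\rho u) = D(\rho,\, Bu + y), \qquad \rho, u \in \{0,1\}^n .$$

For a tuple $\bar\sigma$ of $j$ seeds, define $F_{\bar\sigma} : \{0,1\}^{2n} \to \{0,1\}^{q^j}$ by recursion on $j$. For the empty tuple, $F_{\bar\sigma}(v)$ is the first bit of $v$. When a seed $\sigma$ is appended, split $G_\sigma(v)$ into pieces $v_1, \ldots, v_q$ of length $2n$, and set
$$F_{\bar\sigma,\sigma}(v) = F_{\bar\sigma}(v_1) \cdots F_{\bar\sigma}(v_q).$$

For a tuple $\bar\sigma$ of $j < h$ seeds and for $i < q^{h-j-1}$, let $C_{\bar\sigma,i}$ be the test that accepts $v_1 \cdots v_q$ exactly when
$$F_{\bar\sigma}(v_1) \cdots F_{\bar\sigma}(v_q) = \tau_{j+1,i}.$$
Each $G_\sigma$ has a circuit of size $O(T^2)$, and the test uses at most $L$ of them. So $C_{\bar\sigma,i}$ has size $O(LT^2)$. Since $A \in \mathrm{E}$, it can be constructed from $\bar\sigma$ and $i$ in time $L^{O(1)}$.

The proof of Theorem 4.1 rests on two lemmas. Lemma 4.2 finds an elusive test among those just defined, and Lemma 4.3 turns elusive tests into a martingale.

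**Lemma 4.2.** *Assume* (H), *and let $n$ be sufficiently large in terms of $M$. Let $K_0, \ldots, K_{h-1}$ be integers with $L \le K_j$ and $4LK_j \le 2^n$. Then there are $j < h$, a tuple*
$$\bar\sigma \in \Gamma_{K_0^5} \times \cdots \times \Gamma_{K_{j-1}^5},$$
*and an index $i$ such that $C_{\bar\sigma,i}$ is $(1/K_j)$-elusive.*

*Proof.* Suppose not. We choose seeds $\sigma_j \in \Gamma_{K_j^5}$ one at a time, so that for each $j \le h$,
$$\text{every segment } \tau_{j,i} \text{ is in the range of } F_{\sigma_0,\ldots,\sigma_{j-1}}. \tag{4.3}$$
For $j = 0$ the segments are single bits, and (4.3) holds.

Assume (4.3) for some $j < h$, and let $\bar\sigma = (\sigma_0,\ldots,\sigma_{j-1})$. Each $\tau_{j+1,i}$ consists of $q$ segments of length $q^j$, so each test $C_{\bar\sigma,i}$ is satisfiable. It is not $(1/K_j)$-elusive, so there is $\rho_i \in \{0,1\}^n$ with $\pi(C_{\bar\sigma,i} \mid \rho_i) > 1/K_j$.

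Fix a set $U \subseteq \{0,1\}^n$ of size $4LK_j$. For a seed $\sigma$, let $N_i$ be the number of $u \in U$ such that $C_{\bar\sigma,i}$ accepts $G_\sigma(\rho_i u)$. Call $\sigma$ *good* if $N_i > 0$ for every $i$.

When $\sigma = (B,y)$ is uniformly random, the strings $Bu+y$ for $u \in U$ are uniform and pairwise independent. By (4.1), $N_i$ then has mean $\mu_i > 4L$, and its variance is at most $\mu_i$. Chebyshev's inequality gives
$$\Pr[N_i = 0] \le \frac{1}{\mu_i} < \frac{1}{4L}.$$
There are at most $L$ indices $i$, so at least three quarters of the seeds are good.

With $\bar\sigma$, $\tau$, $U$, and the strings $\rho_i$ hard-wired, a circuit can decide whether $\sigma$ is good by trying all pairs $(i,u)$. Since $T^4 \le L \le K_j$, its size is
$$O(L \cdot LK_j \cdot LT^2) = O(K_j^{9/2}),$$
which is at most $K_j^5$ for large $n$. By Theorem 2.2, the list $\Gamma_{K_j^5}$ contains a good seed $\sigma_j$. For each $i$ there is then some $u$ with $F_{\bar\sigma,\sigma_j}(\rho_i u) = \tau_{j+1,i}$. This proves (4.3) for $j+1$.

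At $j = h$ we obtain $v \in \{0,1\}^{2n}$ with $F_{\sigma_0,\ldots,\sigma_{h-1}}(v) = \tau$. To compute $\tau[x]$, write $x$ with $h$ digits in base $q$. Apply $G_{\sigma_{h-1}}$ to $v$ and keep the piece selected by the leading digit. Apply $G_{\sigma_{h-2}}$ to that piece and use the next digit. Continue for $h$ steps, and output the first bit of the last piece.

With $v$ and the seeds hard-wired, this is a circuit of size $O(hT^2)$ for $A$ on inputs of length $\log L$. By (4.2), $h = O(\log T)$, so for large $n$ its size is at most $T^4 \le 2^{\varepsilon \log L}$. As $L \ge n$, this contradicts (H). $\square$

The next lemma allows the tests to depend on the oracle bits already seen. We will need this freedom for Theorem 4.5.

**Lemma 4.3.** *Assume* (H). *Fix $M$ and a nondecreasing function $g$ with $g(n) \ge n$. Suppose that from each $\rho \in \{0,1\}^n$ with $n \ge 2$ one can compute, in time $O(g(n))$, a parameter $q$ and a possibly empty list $\Lambda(\rho)$ of pairs $(C,\delta)$ such that*

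- *each $C$ is a test with parameters $(n,q)$, for which $T \le g(n)$, and*
- *the numbers $\delta$ are rationals, each at least $1/g(n)$, whose sum is at most $1/n^2$.*

*Then there is a martingale $d$, exactly computable in time $g(|w|)^{O(1)}$, that succeeds on every $R$ with the following property: for infinitely many $n$, the list $\Lambda(R \upharpoonright n)$ contains a pair $(C,\delta)$ such that $\pi(C \mid R \upharpoonright n) \le \delta$ and $C$ accepts $\beta(R)$. The exponent in the running time does not depend on $M$, $g$, or $\Lambda$.*

*Proof.* For $(C,\delta) \in \Lambda(\rho)$, use (4.1) and Theorem 2.2 to estimate $\pi(C \mid \rho)$ to within $\delta$. Call the pair *active* if the estimate is at most $2\delta$. Every pair with $\pi(C \mid \rho) \le \delta$ is active, and every active pair has $\pi(C \mid \rho) \le 3\delta$. Define
$$f(w) = 2 + \sum_{n=2}^{|w|} \ \sum_{\substack{(C,\delta) \in \Lambda(w \upharpoonright n) \\ \text{active}}} \bigl( \pi(C \mid w) - \pi(C \mid w \upharpoonright n) \bigr).$$

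In $f(w0)$ and $f(w1)$, the terms with $n = |w|+1$ vanish. All other terms involve the same active pairs as $f(w)$. Hence $2f(w) = f(w0) + f(w1)$. The subtracted quantities total at most $\sum_{n \ge 2} 3/n^2 < 2$, so $f$ is nonnegative and is a martingale.

If $C$ accepts $\beta(R)$, then $\pi(C \mid R \upharpoonright m) = 1$ as soon as $m$ exceeds all positions queried in computing $\beta(R)$. For $R$ as in the statement, this applies to infinitely many active pairs. Therefore $f(R \upharpoonright m) \to \infty$.

It remains to pass to an exactly computable martingale, by a standard argument [JL95, ATZ97]. The sum defining $f(w)$ has $O(|w|\,g(|w|))$ terms. Each is a difference of acceptance probabilities of circuits that can be constructed in time $g(|w|)^{O(1)}$. So for $w \ne \lambda$ we can compute, in time $g(|w|)^{O(1)}$, a dyadic rational $\tilde f(w)$ within $1/|w|^2$ of $f(w)$. Set $d(\lambda) = 4$, and for a bit $a$ with complement $\bar a$, set
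$$d(wa) = d(w) + \frac{\tilde f(wa) - \tilde f(w\bar a)}{2}.$$
Then $2d(w) = d(w0) + d(w1)$, and $d$ is computable in the required time. Since $f(wa) = f(w) + (f(wa) - f(w\bar a))/2$, induction gives
$$|d(w) - f(w) - 2| \le \sum_{m=1}^{|w|} \frac{1}{m^2} < 2 .$$
Thus $d \ge f \ge 0$, and $d$ succeeds wherever $f$ does. $\square$

We can now combine the two lemmas.

*Proof of Theorem 4.1.* Let $M$ be clocked with time bound $t(m) = m^k$, and put $h_0 = \lceil 12kb/\varepsilon \rceil$. Consider the powers of two $n \ge \max(h_0, c_M)$, and take $q = n$. Then $T = (n+2n^2)^{kb} \le n^{3kb}$, so $h \le h_0$ and $L \le n^{h_0}$. For $j < h$, define recursively
$$K_j = n^3 L \prod_{e<j} K_e^{5\gamma}.$$
Because $h$ is bounded, all the $K_j$ are bounded by one polynomial in $n$. In particular, $4LK_j \le 2^n$ for large $n$.

Let $\Lambda_n$ consist of all pairs $(C_{\bar\sigma,i}, 1/K_j)$ with $j < h$, with $\bar\sigma \in \Gamma_{K_0^5} \times \cdots \times \Gamma_{K_{j-1}^5}$, and with $i < q^{h-j-1}$. For each $j$ there are at most $K_j/n^3$ such pairs, so their second components sum to at most $h/n^3 \le 1/n^2$. For all other $n$, let $\Lambda_n$ be empty. The lists are computable in polynomial time. Lemma 4.3, with $\Lambda(\rho) = \Lambda_{|\rho|}$, therefore gives a polynomial-time martingale $d_M$.

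Let $\mathcal{O}_{M,N}$ be the set of sequences $S$ such that, for some $n \ge N$ and some $(C,\delta) \in \Lambda_n$, the test $C$ is $\delta$-elusive and accepts $S[n..n+2n^2-1]$. This set is open. It is also dense. Indeed, given a string $x$, Lemma 4.2 provides $n \ge \max(N,|x|)$ and a pair $(C,\delta) \in \Lambda_n$ with $C$ being $\delta$-elusive. We can pad $x$ to length $n$ and append a string that $C$ accepts.

Suppose that $S \in \mathcal{O}_{M,N}$ for all $M$ and $N$, and that $S$ is polynomial-time reducible to $R$ via $M$. For each $n$, the string $\beta(R)$ is the block of $S$. Hence $R$ has the property in Lemma 4.3, so $d_M$ succeeds on $R$ and $R$ is not p-random. Thus $\mathcal{D}$ is disjoint from the comeager set $\bigcap_{M,N} \mathcal{O}_{M,N}$. This proves part 1.

For part 2, observe that $\Lambda_n$ is computable uniformly from $n$, $M$, and the clock of $M$, and that elusiveness is decidable by exhaustive search. The extension used to prove density can therefore be found by a search that always terminates. Performing these extensions for all pairs $(M,N)$ in turn produces a computable member of the intersection. $\square$

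Since queries were written in binary, the theorem also covers the usual reductions between languages.

**Corollary 4.4.** *Assume* (H). *There is a decidable language that is not in $\mathrm{E}^R$ for any p-random language $R$. In particular, it is not $\le^{\mathrm{P}}_{\mathrm{T}}$-reducible to any p-random language.*

*Proof.* The first $m$ bits of a language concern strings of length $O(\log m)$. If the language is in $\mathrm{E}^R$, these bits can be computed from $R$ in time $m^{O(1)}$, converting each queried string to its position in binary. Apply part 2 of Theorem 4.1. $\square$

The martingale $d_M$ bets on all candidate tests at once, and our bound on its exponent is exponential in $k$. Against a sequential decoder we can do better. The sequence $S$ can announce the right test early enough for the gambler to read it.

**Theorem 4.5.** *Assume* (H). *There is a constant $c$ such that, for every time bound $t(n) \le 2^{(\log n)^{O(1)}}$, the sequences that are sequentially $t$-reducible to a $t(5n)^c$-random sequence form a meager set.*

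*Proof.* Let $M$ be a clocked sequential machine with time bound $t$. Take $q = 2$, so that $T = t(5n)^b$, and take $K_j = L$ for all $j$. By (4.2), $4L^2 \le 2^n$ for large $n$, so Lemma 4.2 applies.

Each test in that lemma is specified, given $n$, by $j$, by $i$, and by at most $h$ indices into $\Gamma_{L^5}$. This takes $O(h \log L) = O(\log^2 T)$ bits. For large $n$, we can therefore give each test an efficiently decodable *name* of exactly $a = \lceil \log T \rceil^3$ bits. Since $a = (\log n)^{O(1)}$, for large $n$ we also have
$$2a \le c_M t(2a) \le n .$$

For such $n$ and for $\rho \in \{0,1\}^n$, run $M(1^{2a})$ with oracle answers taken from $\rho$. All queries fall within $\rho$, because $M$ is sequential. If the last $a$ bits of the output name a test $C$, let $\Lambda(\rho)$ consist of the single pair $(C, 1/L)$. Otherwise, and for small $n$, let $\Lambda(\rho)$ be empty. We have $1/L \le 1/n^2$, and the list is computable in time $T^{O(1)}$. Lemma 4.3 gives a martingale $d_M$ computable in time $O(t(5n)^c)$, where $c$ does not depend on $M$ or $t$.

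Let $\mathcal{O}_{M,N}$ be the set of $S$ such that, for some $n \ge N$ large enough for the above, $S[a..2a-1]$ names a $(1/L)$-elusive test with parameters $(n,2)$ that accepts $S[n..5n-1]$. This set is open. It is dense by Lemma 4.2, because $a \to \infty$ and the two intervals are disjoint.

Suppose $S$ lies in all these sets and $M$ computes $S$ from $R$. Then the test on the list $\Lambda(R \upharpoonright n)$ is the one named by $S[a..2a-1]$, and $\beta(R) = S[n..5n-1]$. So $d_M$ succeeds on $R$. There are countably many $M$, and the theorem follows. $\square$

Together with Observation 3.3, this determines the cost of decoding up to a polynomial.

**Corollary 4.6.** *Assume* (H). *Let $e(k)$ be the least positive integer $e$ such that every sequence is sequentially $n^e$-reducible to an $n^k$-random sequence. Then $e(k) = \Theta(k)$.*

We turn to the other direction. If randomized computation is very powerful, the decoder can take coins from its oracle and use them to simulate a universal gambler.

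**Theorem 4.7.** *If* BPP = EXP, *there is a polynomial-time machine via which every sequence is sequentially reducible to a p-random sequence.*

*Proof.* Let $d$ be the martingale of Lemma 3.2 for $t(n) = 2^n$. The language
$$Q = \{ (w,u,1^j) \mid u \text{ is the least } j\text{-safe extension of } w \text{ of length } \ell_j \}$$
is in EXP, and hence in BPP.

Given $S$, we build $R$ in stages, starting from $0^5$. Let $m_i$ be the length built before stage $i$, so $m_0 = 5$, and put $m_{-1} = 0$. Write $m = m_i$. Stage $i$ first codes the bits of $S$ numbered $m_{i-1}+1, \ldots, m$, as in Section 3. This gives a string $w$ of length $O(m \log m)$. Each of these bits is determined by one instance of $Q$ of length $O(m \log m)$, which can be read from $w$.

By error reduction, such instances are decided in time polynomial in $m$, with error at most $2^{-m}$, using $m^e$ coins for a fixed integer $e \ge 2$. At most a fraction $m2^{-m}$ of the strings $r \in \{0,1\}^{m^e}$ cause an error on some instance of this stage. By Observation 2.1, at least a fraction $1/(m+1)$ satisfy $d(wr) \le (1+1/m)\,d(w)$. Since $m2^{-m} < 1/(m+1)$ for $m \ge 5$, some $r$ satisfies this inequality and causes no error. The stage ends by appending such an $r$.

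We have $m_{i+1} \ge m_i^2$. At the ends of the stages, $d$ is therefore at most
$$d(0^5) \prod_{j \ge 1} (1+j^{-2}) \prod_{i \ge 0} (1 + 1/m_i) < \infty .$$
So $R$ is $2^n$-random, and in particular p-random.

The boundaries of all blocks and stages are independent of $S$. To output $S \upharpoonright n$, the decoder finds the least $i$ with $m_i \ge n$ and reads $R \upharpoonright m_{i+1}$. It decides the instances of each stage using the coins stored at the end of that stage. Each stage increases the length polynomially, and $m_{i-1} < n$, so this takes polynomial time. $\square$

**Corollary 4.8.** *If* (KG) *is false, then* BPP ≠ EXP. *If* (KG) *is true, then* P ≠ NP.

*Proof.* The first claim follows from Theorem 4.7. For the second, recall Kannan's argument [Kan82]. For large $\ell$, some truth table of length $2^\ell$ has no circuit of size at most $2^{\ell/2}$. The first such table can be found in time $2^{O(\ell)}$ with an oracle in the polynomial hierarchy. So P = NP implies (H), and Theorem 4.1 applies. $\square$

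Our lower bounds depend on the gambler's ability to run the decoder. The last result shows that they fail once the decoder has fixed, nonuniform advice. The proof uses random binning, as in coding for memories with defects [KT74].

**Theorem 4.9.** *There is a family of polynomial-size circuits $(D_n)$, where $D_n$ has $n + O(\sqrt{n} \log n)$ inputs, with the following property. For every sequence $S$ there is a Martin-Löf random sequence $R$ such that each $D_n$, applied to the corresponding prefix of $R$, outputs $S \upharpoonright n$.*

*Proof.* Fix a martingale $d$ that tends to infinity on every sequence that is not Martin-Löf random (see [MM04]). For $j \ge 1$, put
$$b_j = j + \lceil 4 \log j \rceil + 9, \qquad m_j = \sum_{i<j} b_i, \qquad \kappa_j = 2(m_j + j + 4).$$
Then $b_j \le 14j$, so $\kappa_j \le 38j^2$. Let $f_j : \{0,1\}^{b_j} \to \{0,1\}^j$ be a random polynomial of degree less than $\kappa_j$ over $\mathrm{GF}(2^{b_j})$, truncated to its first $j$ output bits. Its values are uniform and $\kappa_j$-wise independent.

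For $w \in \{0,1\}^{m_j}$ and $z \in \{0,1\}^j$, let $N$ count the $j$-safe extensions $u \in \{0,1\}^{b_j}$ of $w$ with $f_j(u) = z$. By Observation 2.1, its mean satisfies
$$\mu \ge \frac{2^{b_j - j}}{j^2+1} \ge 256 j^2 \ge 4\kappa_j .$$

For even $\kappa \ge 4$, a sum of $\kappa$-wise independent $[0,1]$-valued variables with mean $\mu$ deviates from $\mu$ by at least $x$ with probability at most $8\bigl((\kappa\mu + \kappa^2)/x^2\bigr)^{\kappa/2}$ [BR94]. Taking $x = \mu$ gives
$$\Pr[N = 0] \le 8 \cdot 2^{-\kappa_j/2} = 2^{-m_j-j-1}.$$
By a union bound, we can fix $f_j$ so that $N > 0$ for all $w$ and $z$.

Write $S = z_1 z_2 \cdots$ with $|z_j| = j$. Choose $R = u_1 u_2 \cdots$ so that each $u_j$ is a $j$-safe extension of $u_1 \cdots u_{j-1}$ with $f_j(u_j) = z_j$. Then $d$ is bounded at the ends of the blocks, so $R$ is Martin-Löf random. The circuit $D_n$ evaluates the $O(\sqrt n)$ functions $f_j$ needed to cover $n$ output bits. It has polynomial size and reads $n + O(\sqrt n \log n)$ bits. $\square$

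## 5 Conclusion

The polynomial-time Kučera–Gács statement is tied on both sides to standard hardness assumptions:
$$\text{(H)} \implies \text{(KG) is false} \implies \mathrm{BPP} \ne \mathrm{EXP}.$$
Under (H), the superpolynomial time in Theorem 3.1 is necessary, even if the restriction on oracle use is dropped.

We do not know whether either implication can be reversed. We also do not know whether Corollary 4.6 holds for reductions that are not sequential. Finally, the sequence in part 2 of Theorem 4.1 is found by exhaustive search, and it is open whether (H) yields a counterexample computable in quasi-polynomial time.
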